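\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\inN}{_{n\in\N}}
\newcommand{\qeddef}{{\quad$\diamondsuit$}}

\begin{document}

\title{Sparse expansions in frames and orthonormal bases}
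\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C15, 42C40, 46B15, 41A25}
\keywords{frame, Riesz basis, $\ell^1$-bounded set, sparsity, curvelets}

\begin{abstract}
Let $H$ be a separable Hilbert space of infinite dimension. A subset of $H$ is $\ell^1$-bounded if the coefficients of its elements in some Riesz basis are bounded in $\ell^1$, and $\ell^1$-frame-bounded if the same holds for some frame. We prove that the two notions coincide. In fact, every frame can be replaced by a Riesz basis with the same frame operator so that, for every $0<p<2$, the $\ell^p$ norm of the coefficients grows by at most a constant factor. In particular, every Parseval frame can be replaced by an orthonormal basis. We also show that the union of two orthonormal bases need not be $\ell^1$-frame-bounded. This answers a question of Haak and Haase and settles three conjectures of Heil and Yu.

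As an application, we obtain an orthonormal basis of $L^2(\R^2)$ that approximates cartoon images at the same nearly optimal rate as curvelets. We also prove that no frame for $L^2(\R)$ gives uniformly summable coefficients to both Gabor atoms and wavelets.
\end{abstract}

\maketitle

\section{Introduction}

A system of vectors is useful in approximation theory when the objects of interest have few large coefficients. Many of the systems that do this best, such as Gabor systems, curvelets and shearlets, are redundant. Their natural setting is the theory of frames, which goes back to Duffin and Schaeffer \cite{DS52}. A sequence $\Fc=\set{f_n}\inN$ in a separable Hilbert space $H$ is a \emph{frame} with \emph{frame bounds} $0<A\le B$ if
\begin{equation}\label{frame}
A\norm{x}^2\le\sum_{n\in\N}|\ip{x}{f_n}|^2\le B\norm{x}^2\qquad\text{for all }x\in H.
\end{equation}
It is a \emph{Parseval frame} if one can take $A=B=1$. A \emph{Riesz basis} is the image of an orthonormal basis under a bounded invertible operator. We measure the sparsity of a vector $x$ with respect to $\Fc$ by
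\[
\norm{x}_{p,\Fc}=\Bigl(\sum_{n\in\N}|\ip{x}{f_n}|^p\Bigr)^{1/p},\qquad 0<p<2,
\]
and we write $H_\Fc=\set{x\in H\,|\,\norm{x}_{1,\Fc}<\infty}$. The Wiener algebra and the Feichtinger algebra are spaces of this form.

In their work on square function estimates and functional calculi, Haak and Haase \cite{HH13} singled out the sets that are uniformly sparse in some system. In the terminology of Heil and Yu \cite{HY23}, a set $M\subseteq H$ is \emph{$\ell^1$-frame-bounded} if
\begin{equation}\label{l1bdd}
\sup_{x\in M}\norm{x}_{1,\Fc}<\infty
\end{equation}
for some frame $\Fc$, and it is \emph{$\ell^1$-bounded} if $\Fc$ can be taken to be a Riesz basis. Since the system is allowed to depend on the set, three basic questions arise.
\begin{enumerate}[(i)]\setlength\itemsep{0.5em}
\item Unions: If each of two sets is sparse in a system of its own, is there one system in which both are sparse?
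\item Redundancy: Can a redundant frame make a set sparse when no Riesz basis can?
\item Orthogonality: When can the system be taken to be an orthonormal basis?
\end{enumerate}

Question (i) is due to Haak and Haase, see \cite{HY23}. Heil and Yu \cite{HY23} proved that the $\ell^1$-bounded sets are closed under finite unions if and only if they are closed under finite sums. They also showed that such closure would have striking consequences, one being that every $\ell^1$-frame-bounded set is $\ell^1$-bounded. On this evidence they conjectured that closure fails, and they made the corresponding conjecture for the spaces $H_\Ec$ of Riesz bases $\Ec$. A third conjecture in \cite{HY23} asserts that every bounded, uniformly separated set is $\ell^1$-bounded. For questions (ii) and (iii), the closest earlier results that we know concern particular frames. The Wilson bases of Daubechies, Jaffard and Journ\'e \cite{DJJ91} are orthonormal bases built from tight Gabor frames of redundancy two, and Feichtinger, Gr\"ochenig and Walnut \cite{FGW92} showed that they describe the same modulation spaces.

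We answer all three questions. Our main result shows that redundancy can always be removed without loss of sparsity, with no structure or localization assumed of the frame. Here and below, $H$ is infinite-dimensional.

\begin{theorem}\label{main}
Let $\Fc$ be a frame for $H$. Then there exists a Riesz basis $\Ec$ for $H$ with the same frame operator as $\Fc$, and there exist constants $C_p<\infty$, such that
\[
\norm{x}_{p,\Ec}\le C_p\norm{x}_{p,\Fc}\qquad\text{for all }x\in H\text{ and all }0<p<2.
\]
One can take $C_1=7$. If $\Fc$ is a Parseval frame, then $\Ec$ is an orthonormal basis.\qeddef
\end{theorem}

\begin{corollary}\label{equivalence}
A subset of $H$ is $\ell^1$-frame-bounded if and only if it is $\ell^1$-bounded. It satisfies \eqref{l1bdd} for some orthonormal basis if and only if it does so for some Parseval frame.
\end{corollary}

Thus the consequence of closure under unions that we quoted above is true. Closure itself nevertheless fails, and for a simple reason.

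\begin{theorem}\label{union}
There exist orthonormal bases $\Ec$ and $\Rc$ for $H$ with the following properties.
\begin{enumerate}[(a)]\setlength\itemsep{0.3em}
\item Distinct elements of $\Ec\cup\Rc$ are at distance at least $1$.
\item $\sup_{x\in\Ec\cup\Rc}\norm{x}_{p,\Fc}=\infty$ for every frame $\Fc$ and every $0<p<2$.
\item There is no frame $\Fc$ with $H_\Ec\cup H_\Rc\subseteq H_\Fc$.\qeddef
\end{enumerate}
\end{theorem}

An orthonormal basis is $\ell^1$-bounded with respect to itself. Hence Theorem \ref{union} answers the question of Haak and Haase in the negative, proves the first two conjectures of Heil and Yu, and disproves the third. We also show that the ratio of frame bounds in Theorem \ref{main} cannot be lowered in general, see Theorem \ref{ratio}. In particular, there are $\ell^1$-bounded sets that satisfy \eqref{l1bdd} for no orthonormal basis.

The proof of Theorem \ref{main} rests on the fact that every infinite-dimensional subspace of $\ell^2$ contains unit vectors all of whose coordinates are small. Sparse sequences are almost orthogonal to these flat vectors. We can therefore redirect the flat vectors in the range of the analysis operator, one at a time, to fill the orthogonal complement of that range. Unbalanced Haar bases, in the sense of Girardi and Sweldens \cite{GS97}, keep the cost in $\ell^p$ bounded and let us restore an exact isometry after each step. Theorem \ref{union} follows by applying a classical uncertainty principle to each element of the unknown frame and summing.

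We give two applications. The first concerns the class $\Cc$ of \emph{cartoon images} of \cite{CD04,Do01}. These are functions on $[0,1]^2$ that are $C^2$ apart from a jump along a $C^2$ curve, with fixed bounds on the derivatives. The squared error of the best $N$-term approximation of $\Cc$ by wavelets is of order $N^{-1}$, and Donoho \cite{Do01} showed that no orthonormal basis achieves an exponent better than $-2$. This exponent is attained, up to logarithmic factors, by the curvelets of Cand\`es and Donoho \cite{CD04} and by the shearlets of Guo and Labate \cite{GL07}. Both systems are redundant. We do not know of an earlier fixed orthonormal basis, or Riesz basis, with this property.

\begin{theorem}\label{cartoon}
There exists an orthonormal basis for $L^2(\R^2)$ such that
\[
\sup_{f\in\Cc}\norm{f-f_N}^2\le C N^{-2}(\log N)^3\qquad\text{for all }N\ge2,
\]
where $f_N$ is the sum of the $N$ largest terms in the expansion of $f$.\qeddef
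\end{theorem}

Our proof gives no control on the localization of the basis elements, so we make no claim about orthonormal bases consisting of curvelets.

The second application, Theorem \ref{gabor_wavelet}, shows that the failure in Theorem \ref{union} already occurs for the two standard families of time-frequency analysis. No frame for $L^2(\R)$ gives uniformly summable coefficients both to the modulations of a window and to the translated dilates of a wavelet.

Section \ref{prelim} contains notation and three elementary lemmas. Theorems \ref{main} and \ref{union} are proved in Section \ref{results}. Section \ref{applications} contains the applications, together with answers to two further questions from \cite{HY23}.

\section{Preliminaries}\label{prelim}

Throughout, $H$ is a separable infinite-dimensional Hilbert space. The scalars may be real or complex, except in Subsections \ref{sub_cartoon} and \ref{sub_gabor}, where they are complex. Inner products are linear in the first variable, and a norm without a subscript is a Hilbert space norm or the corresponding operator norm.

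The \emph{analysis operator} of a frame $\Fc=\set{f_n}\inN$ is $T_\Fc x=(\ip{x}{f_n})\inN$, and its \emph{frame operator} is $T_\Fc^*T_\Fc$. The analysis operators of frames are exactly the bounded operators $H\to\ell^2$ that are bounded below. Those of Riesz bases are the invertible ones, and those of orthonormal bases are the unitary ones; see \cite{Ch16}. It follows from \eqref{frame} that $\norm{f_n}^2\le B$ for all $n$, and that
\begin{equation}\label{HS}
A\norm{Z}_\HS^2\le\sum_{n\in\N}\norm{Zf_n}^2\le B\norm{Z}_\HS^2
\end{equation}
for every Hilbert--Schmidt operator $Z$ on $H$.

All index sets are countable, and $\set{\delta_i}_{i\in I}$ is the standard basis of $\ell^2(I)$. For a bounded operator $T\colon\ell^2(I)\to\ell^2(J)$ and $0<p\le2$, we write $\norm{T}_p$ for its possibly infinite (quasi-)norm as a map from $\ell^p(I)$ to $\ell^p(J)$. For $p\le1$ the function $\norm{\cdot}_p^p$ is subadditive, so that
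\begin{equation}\label{columns}
\norm{T}_p=\sup_{i\in I}\norm{T\delta_i}_p,\qquad 0<p\le1.
\end{equation}
By the Riesz--Thorin theorem,
\begin{equation}\label{RT}
\norm{T}_p\le\max(\norm{T}_1,\norm{T}_2),\qquad 1\le p\le2.
\end{equation}
In the real case we apply that theorem to the complexification, which has the same $\ell^1\to\ell^1$, $\ell^1\to\ell^\infty$ and $\ell^2\to\ell^2$ norms.

\begin{definition}
A bounded operator $T\colon\ell^2(I)\to\ell^2(J)$ is \emph{regular} if $\norm{T}_p<\infty$ for every $0<p\le2$.\qeddef
\end{definition}

Sums and products of regular operators are regular. By \eqref{columns} and \eqref{RT}, a regular operator satisfies $\sup_{q\le p\le2}\norm{T}_p<\infty$ for every $q>0$.

The first lemma turns any unit vector into a coordinate vector at a bounded cost in sparsity. It uses an unbalanced Haar basis \cite{GS97} on a tree obtained by the splitting rule familiar from Shannon--Fano coding. Put
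\[
\gamma_p=\Bigl(1+\frac{1}{1-(2/3)^{p/2}}\Bigr)^{1/p}\quad\text{for }0<p\le1,\qquad \gamma_p=\gamma_1=4+\sqrt6\quad\text{for }1\le p\le2.
\]
Note that $\gamma_p\ge1$ and that $\gamma_p$ is nonincreasing in $p$.

\begin{lemma}\label{haar}
Let $y\in\ell^2(I)$ be a unit vector and let $i_0\in I$. Then there exists a unitary operator $Q$ on $\ell^2(I)$ such that $Qy=\delta_{i_0}$ and $\norm{Q}_p\le\gamma_p$ for all $0<p\le2$.

Consequently, every subspace of $\ell^2(\N)$ of finite dimension $d$ is mapped onto $\operatorname{span}\set{\delta_1,\dots,\delta_d}$ by a unitary operator $Q$ with $\norm{Q}_p\le\gamma_p^d$ for all $0<p\le2$.
\end{lemma}

\begin{proof}
For $N\subseteq I$ let $m(N)=\sum_{i\in N}|y_i|^2$. List the support $N_0$ of $y$ in order of nonincreasing $|y_i|$. Starting from $N_0$, we split every set $N$ with at least two elements as $N=N'\cup N''$, where $N'$ is the shortest initial segment of $N$ with $m(N')\ge m(N)/3$. If $N'$ has at least two elements, then every element of $N$ has mass less than $m(N)/3$, and so $m(N')<2m(N)/3$. Thus both parts are nonempty, and each part with at least two elements has mass at most $2m(N)/3$. It follows that every $i\in N_0$ lies in a finite chain
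\[
N_0\supset N_1\supset\dots\supset N_r=\set{i}
\]
of successive parts, and that
\begin{equation}\label{chain}
\frac{|y_i|^2}{m(N_s)}\le\Bigl(\frac23\Bigr)^{r-1-s}\qquad\text{for }0\le s\le r-1.
\end{equation}

To each set $N$ that is split we attach the vector
\[
h_N=\sqrt{\frac{m(N'')}{m(N')m(N)}}\;y\one_{N'}-\sqrt{\frac{m(N')}{m(N'')m(N)}}\;y\one_{N''}.
\]
This is a unit vector supported on $N$ and orthogonal to $y\one_N$. Hence $y$, the vectors $h_N$, and the vectors $\delta_i$ with $i\notin N_0$ form an orthonormal system. Both $y\one_{N'}$ and $y\one_{N''}$ are linear combinations of $y\one_N$ and $h_N$. By induction along the chains, the span of the system contains every $\delta_i$, so the system is an orthonormal basis. Let $Q$ be its analysis operator, with the basis indexed by $I$ so that $y$ has index $i_0$.

Fix $i\in N_0$. The only basis vectors that do not vanish at $i$ are $y$ and $h_{N_0},\dots,h_{N_{r-1}}$. We have $m(N_0)=1$ and $|h_{N_{s-1}}(i)|^2\le|y_i|^2/m(N_s)$ for $1\le s\le r$. For $p\le1$, \eqref{chain} gives
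\[
\norm{Q\delta_i}_p^p\le\sum_{s=0}^r\Bigl(\frac{|y_i|^2}{m(N_s)}\Bigr)^{p/2}\le1+\sum_{t=0}^\infty\Bigl(\frac23\Bigr)^{tp/2}=\gamma_p^p.
\]
For $i\notin N_0$ we have $\norm{Q\delta_i}_p=1$. The first assertion now follows from \eqref{columns} and \eqref{RT}.

For the second, send one unit vector of the subspace to $\delta_1$. Its orthogonal complement in the subspace is then carried into $\ell^2(\N\setminus\set{1})$, and we continue there by induction.
\end{proof}

The next lemma is a standard gliding hump argument, as in \cite{BP58}, combined with Lemma \ref{haar}.

\begin{lemma}\label{flat}
Let $K$ be an infinite-dimensional closed subspace of $\ell^2=\ell^2(\N)$. Then there exist an orthonormal sequence $\set{u_m}_{m\in\N}$ in $\ell^2$ and a unitary operator $W$ on $\ell^2$ such that:
\begin{enumerate}[(a)]\setlength\itemsep{0.3em}
\item $\norm{u_m}_\infty\le m^{-1/2}$ for all $m$, and $\operatorname{dist}(u_m,K)\to0$;
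\item each $Wu_m$ is a standard basis vector;
\item $\norm{W}_p\le\gamma_p$ for all $0<p\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $n$, the subspace $K$ contains a unit vector whose first $n$ coordinates vanish. By truncating and normalizing such vectors, we obtain unit vectors $b_1,b_2,\dots$ with pairwise disjoint finite supports and $\operatorname{dist}(b_s,K)\le2^{-s}$. Partition $\N$ into sets $G_m$ with $\#G_m=m$, and put $u_m=m^{-1/2}\sum_{s\in G_m}b_s$. These vectors satisfy (a) and have pairwise disjoint supports. On the support of $u_m$, let $W$ be the operator that Lemma \ref{haar} provides for $u_m$. On the remaining coordinates, let $W$ be the identity. Then (b) and (c) hold.
\end{proof}

Finally, we recall the uncertainty principle for two incoherent bases. Inequalities of this kind appear in \cite{DS89,EB02}, and the interpolation argument is the one used in \cite{MU88}.

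\begin{lemma}\label{uncertainty}
Let $\set{e_i}_{i=1}^d$ and $\set{r_j}_{j=1}^d$ be orthonormal bases of a $d$-dimensional Hilbert space, and let $\mu=\max_{i,j}|\ip{e_i}{r_j}|$. Then for every vector $g$ in that space and every $1\le p\le2$,
\[
\sum_{i=1}^d|\ip{g}{e_i}|^p+\sum_{j=1}^d|\ip{g}{r_j}|^p\ge2\mu^{p/2-1}\norm{g}^p.
\]
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the two coefficient vectors of $g$. The matrix that takes $b$ to $a$ has norm $\mu$ from $\ell^1$ to $\ell^\infty$ and norm $1$ on $\ell^2$. By interpolation, $\norm{a}_{p'}\le\mu^{2/p-1}\norm{b}_p$, where $1/p+1/p'=1$. Hence
\[
\norm{g}^2\le\norm{a}_p\norm{a}_{p'}\le\mu^{2/p-1}\norm{a}_p\norm{b}_p.
\]
It remains to use $\norm{a}_p^p+\norm{b}_p^p\ge2(\norm{a}_p\norm{b}_p)^{p/2}$.
\end{proof}

\section{Main Results}\label{results}

Theorem \ref{main} is a statement about the range $K$ of the analysis operator. We need a unitary operator from $K$ onto $\ell^2$ that is bounded in every $\ell^p$ norm with $p<2$. The inclusion of $K$ in $\ell^2$ has all the required properties except surjectivity. We will enlarge its range by one direction at a time.

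Fix an infinite-dimensional closed subspace $K\subseteq\ell^2$ with orthogonal projection $P$, and fix $\set{u_m}$ and $W$ as in Lemma \ref{flat}. We call a bounded operator $V\colon\ell^2\to\ell^2(J)$ \emph{admissible} if $VW^*$ is regular and $V$ is isometric on $K$. For example, $W$ is admissible. An admissible operator $V$ is itself regular. Moreover, since $Wu_m$ is a standard basis vector,
\begin{equation}\label{cheap}
\sup_{m\in\N}\norm{Vu_m}_q\le\norm{VW^*}_q<\infty\qquad\text{for all }0<q\le1.
\end{equation}

The following lemma brings a prescribed vector close to the image of $K$ by a perturbation that is small on $\ell^p$. We identify $\ell^2(J)$ with the first summand of $\ell^2(J)\oplus\ell^2=\ell^2(J\sqcup\N)$.

\begin{lemma}\label{step}
Let $V\colon\ell^2\to\ell^2(J)$ be admissible. Let $t\in\ell^2(J)$, let $D\subset K$ be finite, and let $0<q\le1$ and $\eta>0$. Then there exist an admissible operator $V^+\colon\ell^2\to\ell^2(J)\oplus\ell^2$ and a vector $v\in K$ such that:
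\begin{enumerate}[(a)]\setlength\itemsep{0.3em}
\item $\norm{V^+-V}_p\le\eta$ for all $q\le p\le2-q$;
\item $\norm{V^+x-Vx}\le\eta$ for all $x\in D$;
\item $\norm{V^+v-t}\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subspace $V(K)$ is closed. If it contains $t$, we take $V^+=V$. Otherwise write
\[
t=Vv_0+\beta y,\qquad v_0\in K,\quad\beta>0,\quad\norm{y}=1,\quad y\perp V(K).
\]
Let $0<\epsilon<1$, and choose a finitely supported $y'\in\ell^2(J)$ with $\norm{y-y'}<\epsilon/4$. We construct an admissible operator for each large $m$. At the end we choose first $\epsilon$ and then $m$.

For large $m$, the unit vector $k_m=Pu_m/\norm{Pu_m}\in K$ is defined, and $\norm{k_m-u_m}\to0$. Both $u_m$ and $k_m$ tend weakly to zero. Define
\[
X_m=V+\ip{\cdot}{u_m}(y'-Vu_m),\qquad Y_m=V+\ip{\cdot}{k_m}(y-Vk_m).
\]
The operator $Y_m$ agrees with $V$ on $K\cap k_m^\perp$ and sends $k_m$ to $y$. It is therefore isometric on $K$. The difference
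\[
\Delta_m=X_m-Y_m=\ip{\cdot}{u_m}\bigl(y'-y+V(k_m-u_m)\bigr)+\ip{\cdot}{u_m-k_m}(y-Vk_m)
\]
has rank at most two, and $\norm{\Delta_m}\le\epsilon/3$ for all large $m$. We consider only such $m$.

Next we correct the failure of $X_m$ to be isometric on $K$. The self-adjoint operator
\[
E_m=P(X_m^*X_m-Y_m^*Y_m)P=P(Y_m^*\Delta_m+\Delta_m^*X_m)P
\]
has rank at most four. Since $\norm{Y_mP}=1$, we have $\norm{E_m}\le2\epsilon/3+\epsilon^2/9<\epsilon$. Moreover,
\begin{equation}\label{defect}
\norm{X_mx}^2=\norm{x}^2+\ip{E_mx}{x}\qquad\text{for all }x\in K.
\end{equation}
By Lemma \ref{haar}, there is a unitary operator $Q_m$ with $\norm{Q_m}_p\le\gamma_p^4$ such that $Q_mW$ maps the range of $E_m$ into $\operatorname{span}\set{\delta_1,\dots,\delta_4}$. Put
\[
G_m=\Id-\frac{1-\epsilon}{\epsilon}\,Q_mWE_mW^*Q_m^*.
\]
Then $0\le G_m\le2\Id$, and $G_m$ is the direct sum of a $4\times4$ matrix and an identity operator. Its positive square root has the same form, so
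\begin{equation}\label{root}
\norm{G_m^{1/2}Q_mW}_p\le\sqrt2\,4^{1/p}\gamma_p^5\qquad\text{for all }0<p\le2.
\end{equation}
Define
\[
V_m^+x=\bigl(\sqrt{1-\epsilon}\,X_mx,\ \sqrt\epsilon\,G_m^{1/2}Q_mWx\bigr).
\]
For $x\in K$, \eqref{defect} gives
\[
\norm{V_m^+x}^2=(1-\epsilon)\bigl(\norm{x}^2+\ip{E_mx}{x}\bigr)+\epsilon\norm{x}^2-(1-\epsilon)\ip{E_mx}{x}=\norm{x}^2.
\]
The operator $X_mW^*=VW^*+\ip{\cdot}{Wu_m}(y'-Vu_m)$ is regular, because $y'-Vu_m$ belongs to every $\ell^p$ by \eqref{cheap}. The operator $G_m^{1/2}Q_m$ is regular as well. Hence $V_m^+$ is admissible.

It remains to estimate the perturbation. Write
\begin{equation}\label{split}
V_m^+-V=\sqrt{1-\epsilon}\,R_m+S_m,
\end{equation}
where
\[
R_m=\ip{\cdot}{u_m}(y'-Vu_m),\qquad S_m=\bigl((\sqrt{1-\epsilon}-1)V,\ \sqrt\epsilon\,G_m^{1/2}Q_mW\bigr).
\]
By \eqref{root}, there is a constant $c$, depending only on $V$ and $q$, such that
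\begin{equation}\label{Sm}
\norm{S_m}_p\le c\sqrt\epsilon\qquad\text{for all }q\le p\le2.
\end{equation}
Let $q\le p\le2-q$. Let $p'$ be the conjugate exponent of $p$, with $p'=\infty$ when $p\le1$. Then $1-2/p'\ge q/2$, and so
\[
\norm{u_m}_{p'}\le\norm{u_m}_\infty^{1-2/p'}\le m^{-q/4}.
\]
By \eqref{cheap}, it follows that for fixed $\epsilon$ and $y'$,
\begin{equation}\label{Rm}
\sup_{q\le p\le2-q}\norm{R_m}_p\le m^{-q/4}\norm{y'-Vu_m}_q\longrightarrow0\qquad\text{as }m\to\infty.
\end{equation}
Also, $R_mx\to0$ for every $x\in\ell^2$, since $u_m$ tends weakly to zero.

Finally, put $w_m=v_0+\beta k_m\in K$. Then $\norm{w_m}\le2\norm{t}$ and
\[
Y_mw_m=t+\ip{v_0}{k_m}(y-Vk_m)\longrightarrow t.
\]
Since $\norm{X_mw_m}\le2\norm{w_m}$, we have
\[
\norm{V_m^+w_m-Y_mw_m}\le\norm{(V_m^+-X_m)w_m}+\norm{\Delta_mw_m}\le\Bigl(2\epsilon+\sqrt{2\epsilon}+\frac\epsilon3\Bigr)\norm{w_m}.
\]
Therefore
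\begin{equation}\label{hit}
\limsup_{m\to\infty}\norm{V_m^+w_m-t}\le8\sqrt\epsilon\,\norm{t}.
\end{equation}

Choose $\epsilon$ so small that the numbers $2^{1/q}c\sqrt\epsilon$, $8\sqrt\epsilon\norm{t}$, and $c\sqrt\epsilon\norm{x}$ for $x\in D$, are all less than $\eta$. By \eqref{split}--\eqref{hit}, statements (a)--(c) hold with $V^+=V_m^+$ and $v=w_m$ once $m$ is large enough.
\end{proof}

We now iterate Lemma \ref{step}. Every step creates new coordinates, and these are included among the targets of later steps.

\begin{theorem}\label{subspace}
Let $K$ be an infinite-dimensional closed subspace of $\ell^2$. Then there exist a unitary operator $U$ from $K$ onto $\ell^2$ and a linear operator $V$ on $\bigcup_{p<2}\ell^p$ such that:
\begin{enumerate}[(a)]\setlength\itemsep{0.3em}
\item $V$ is bounded on $\ell^p$ for every $0<p<2$, with norm less than $7$ for $p=1$;
\item $Ux=Vx$ for all $x\in K\cap\ell^p$ and all $0<p<2$.
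\end{enumerate}
\end{theorem}

\begin{proof}
Let $J_j=\set{0,\dots,j}\times\N$ and $J=\bigcup_{j\ge0}J_j$. It suffices to construct $U$ and $V$ with values in $\ell^2(J)$. Choose standard basis vectors $t_j\in\ell^2(J_{j-1})$, $j\ge1$, so that every standard basis vector of $\ell^2(J)$ occurs infinitely often. Choose also a dense sequence $\set{x_j}_{j\in\N}$ in $K$.

Let $V_0=W$, regarded as an operator into $\ell^2(J_0)$. Suppose that an admissible operator $V_{j-1}$ into $\ell^2(J_{j-1})$ and vectors $v_1,\dots,v_{j-1}\in K$ have been defined. Apply Lemma \ref{step} to $V_{j-1}$ with
\[
t=t_j,\qquad D=\set{x_1,\dots,x_j,v_1,\dots,v_{j-1}},\qquad q=1/j,\qquad\eta=2^{-j-1}.
\]
This gives an admissible operator $V_j$ into $\ell^2(J_j)$ and a vector $v_j\in K$.

Fix $0<p<2$. For all large $j$ we have $\norm{V_j-V_{j-1}}_p\le2^{-j-1}$. Since each $V_j$ is regular and $\sum_j2^{-j\min(p,1)}<\infty$, the sequence $V_j$ converges in the space of bounded operators from $\ell^p$ to $\ell^p(J)$. The limits for different $p$ are consistent, and they define $V$. For $p=1$ the estimate holds for every $j\ge1$, so the norm of $V$ on $\ell^1$ is at most $4+\sqrt6+\frac12<7$. This proves (a).

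For each $i$, the sequence $\set{V_jx_i}_j$ is Cauchy. The operators $V_j$ are isometric on $K$, so they converge strongly on $K$ to an isometry $U\colon K\to\ell^2(J)$. Convergence in $\ell^p$ implies convergence in $\ell^2$, which gives (b). Finally,
\[
\norm{Uv_j-t_j}\le\norm{V_jv_j-t_j}+\sum_{i>j}\norm{V_iv_j-V_{i-1}v_j}\le2^{-j}.
\]
The range of $U$ is closed, so it contains every standard basis vector of $\ell^2(J)$. Hence $U$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The range $K$ of $T_\Fc$ is closed and infinite-dimensional. Let $U$ and $V$ be given by Theorem \ref{subspace}. The operator $UT_\Fc\colon H\to\ell^2$ is bounded and invertible, so it is the analysis operator of a Riesz basis $\Ec$. Since $U$ preserves inner products, $T_\Ec^*T_\Ec=T_\Fc^*T_\Fc$. If $\Fc$ is a Parseval frame, then $T_\Ec$ is unitary and $\Ec$ is an orthonormal basis. Whenever $\norm{x}_{p,\Fc}<\infty$ for some $p<2$, we have
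\begin{equation}\label{transfer}
T_\Ec x=VT_\Fc x.
\end{equation}
The required inequalities follow from Theorem \ref{subspace}(a).
\end{proof}

We turn to unions. If two incoherent bases were both sparse in a frame, then the frame elements would on average be sparse in both bases. The next lemma shows that Lemma \ref{uncertainty} rules this out.

\begin{lemma}\label{count}
Let $\set{e_i}_{i=1}^d$ and $\set{r_j}_{j=1}^d$ be orthonormal bases of a subspace $N\subset H$, let $M$ be their union, and let $\mu=\max_{i,j}|\ip{e_i}{r_j}|$. If $\Fc=\set{f_n}\inN$ is a frame for $H$ with bounds $A$ and $B$, then
\[
\max_{x\in M}\norm{x}_{p,\Fc}^p\ge A(\mu B)^{p/2-1}\qquad\text{for all }1\le p<2.
\]
\end{lemma}

\begin{proof}
Let $g_n$ be the orthogonal projection of $f_n$ onto $N$. Then $\norm{g_n}^2\le B$, so $\norm{g_n}^p\ge B^{p/2-1}\norm{g_n}^2$. By \eqref{HS}, $\sum_n\norm{g_n}^2\ge Ad$. Applying Lemma \ref{uncertainty} to each $g_n$ and summing, we obtain
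\[
\sum_{i=1}^d\norm{e_i}_{p,\Fc}^p+\sum_{j=1}^d\norm{r_j}_{p,\Fc}^p\ge2\mu^{p/2-1}\sum_{n\in\N}\norm{g_n}^p\ge2dA(\mu B)^{p/2-1}.
\]
The left side has $2d$ terms.
\end{proof}

For the rest of this section we write $H=\bigoplus_{k\ge1}H_k$, where $H_k$ is identified with the coordinate space of dimension $4^k$. Let $\Omega_k$ be the normalized Walsh--Hadamard matrix on $H_k$, that is, the $2k$-fold tensor power of
\[
\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
It is real, symmetric and orthogonal. Its trace is zero and its entries are $\pm2^{-k}$.

\begin{proof}[Proof of Theorem \ref{union}]
Let $\Ec$ be the union of the standard bases of the spaces $H_k$, and let $\Rc$ consist of the columns of all the matrices $\Omega_k$. Distinct elements of $\Ec\cup\Rc$ have inner product at most $1/2$ in absolute value, which gives (a).

Let $\Fc$ be a frame with bounds $A$ and $B$, and let $1\le p<2$. By Lemma \ref{count},
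\begin{equation}\label{growth}
\max_{x\in(\Ec\cup\Rc)\cap H_k}\norm{x}_{p,\Fc}^p\ge AB^{p/2-1}2^{k(1-p/2)}.
\end{equation}
The right side is unbounded in $k$. Since $\norm{x}_{p,\Fc}\ge\norm{x}_{1,\Fc}$ for $p<1$, this proves (b).

Suppose that $H_\Ec\subseteq H_\Fc$. The space $H_\Ec$ is complete in the norm $\norm{\cdot}_{1,\Ec}$, and the operator $T_\Fc\colon H_\Ec\to\ell^1$ has closed graph. It is therefore bounded, and $\sup_{x\in\Ec}\norm{x}_{1,\Fc}<\infty$. The same reasoning applies to $\Rc$, so (c) follows from (b).
\end{proof}

\begin{remark}
The sum of the $\ell^1$-bounded sets $\Ec\cup\set{0}$ and $\Rc\cup\set{0}$ contains $\Ec\cup\Rc$, so it is not $\ell^1$-frame-bounded either. There are also compact counterexamples. Multiply the elements of $\Ec$ and $\Rc$ that lie in $H_k$ by $1/k$, adjoin $0$, and use \eqref{growth}.
\end{remark}

\begin{remark}
In dimension $d=4^k$, the proof of Lemma \ref{count} gives the lower bound $d^{1/4}$ for the standard and Walsh--Hadamard bases when $p=1$ and the frame is Parseval. This is attained by the orthonormal basis obtained by applying the Hadamard matrix in half of the tensor factors. Other pairs of bases are worse. By Kashin's theorem \cite{Ka77}, there is an absolute constant $c>0$ such that in every dimension $d$ some orthogonal matrix $O$ satisfies $\norm{g}_1+\norm{Og}_1\ge c\sqrt d\,\norm{g}$ for all $g$. Using this in place of Lemma \ref{uncertainty} gives the lower bound $cA\sqrt d/(2\sqrt B)$. The order $\sqrt d$ is optimal, since a unit vector has $\ell^1$ norm at most $\sqrt d$ in any orthonormal basis.
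\end{remark}

By Theorem \ref{main}, the ratios $B/A$ of frame bounds for which a given set can satisfy \eqref{l1bdd} are the same for frames as for Riesz bases. Our last result in this section shows that the least such ratio can be any number greater than one.

\begin{theorem}\label{ratio}
Let $\kappa>1$. There exists a set $M\subset H$ that satisfies \eqref{l1bdd} for a Riesz basis with $B/A=\kappa$, but for no frame with $B/A<\kappa$.
\end{theorem}

\begin{proof}
Let $P_k^+$ and $P_k^-$ be the orthogonal projections of $H$ onto the eigenspaces of $\Omega_k$ for the eigenvalues $1$ and $-1$. Each has rank $4^k/2$. Put $L_k=\sqrt\kappa\,P_k^++P_k^-$. Let $M$ consist of the vectors $L_ke$, where $k\in\N$ and $e$ runs through the standard basis of $H_k$. Then $M$ is a Riesz basis with bounds $1$ and $\kappa$. It satisfies \eqref{l1bdd} for its biorthogonal basis, which has bounds $1/\kappa$ and $1$.

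Suppose that $\Fc=\set{f_n}\inN$ is a frame with bounds $A$ and $B$, and that $\norm{x}_{1,\Fc}\le R$ for all $x\in M$. Fix $k$ and put $z_n=L_kf_n\in H_k$. Since $L_k$ is self-adjoint,
\[
\sum_{n\in\N}\norm{z_n}_1\le4^kR\qquad\text{and}\qquad\norm{z_n}\le\sqrt{\kappa B}.
\]
The number $|\ip{\Omega_kz_n}{z_n}|$ is at most $\norm{z_n}^2$ and at most $2^{-k}\norm{z_n}_1^2$. It is therefore at most the geometric mean of these two bounds, and so
\[
\sum_{n\in\N}|\ip{\Omega_kz_n}{z_n}|\le2^{-k/2}\sqrt{\kappa B}\;4^kR.
\]
On the other hand, \eqref{HS} gives
\[
\sum_{n\in\N}\ip{\Omega_kz_n}{z_n}=\sum_{n\in\N}\bigl(\kappa\norm{P_k^+f_n}^2-\norm{P_k^-f_n}^2\bigr)\ge\frac{4^k}{2}(\kappa A-B).
\]
Dividing by $4^k$ and letting $k\to\infty$, we conclude that $B\ge\kappa A$.
\end{proof}

\section{Applications}\label{applications}

We apply the results of Section \ref{results} to nonlinear approximation, to Gabor and wavelet systems, and to the spaces $H_\Ec$.

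\subsection{Cartoon images}\label{sub_cartoon}

The operator $V$ in Theorem \ref{subspace} is bounded on all of $\ell^p$, and not only on $K\cap\ell^p$. For this reason it also preserves rates of decay. We write $c_n^*(x,\Fc)$ for the $n$th largest of the numbers $|\ip{x}{f_j}|$, $j\in\N$.

\begin{theorem}\label{rates}
Let $\Fc$ be a frame for $H$ and let $\Ec$ be the Riesz basis constructed in the proof of Theorem \ref{main}. Let $\omega(n)=n^{-\alpha}\log^\beta(n+1)$, where $\alpha>1/2$ and $\beta\ge0$. Then there exists $C<\infty$ such that
\[
\sup_{n\in\N}\frac{c_n^*(x,\Ec)}{\omega(n)}\le C\sup_{n\in\N}\frac{c_n^*(x,\Fc)}{\omega(n)}\qquad\text{for all }x\in H.
\]
\end{theorem}

\begin{proof}
We may assume that $c_n^*(x,\Fc)\le\omega(n)$ for all $n$. Choose $0<p<1/\alpha<r<2$. Given $N\in\N$, write $T_\Fc x=a+b$, where $a$ retains the $N$ largest entries. With constants independent of $x$ and $N$, we have
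\[
\norm{a}_p\le C'N^{1/p}\omega(N)\qquad\text{and}\qquad\norm{b}_r\le C'N^{1/r}\omega(N).
\]
By \eqref{transfer}, $T_\Ec x=Va+Vb$. The $N$th largest entry of a sequence $z$ is at most $N^{-1/s}\norm{z}_s$ in absolute value, for every $s>0$. Hence
\[
c_{2N}^*(x,\Ec)\le c_{2N-1}^*(x,\Ec)\le N^{-1/p}\norm{Va}_p+N^{-1/r}\norm{Vb}_r\le C''\omega(N).
\]
Since $\omega(N)\le2^\alpha\min(\omega(2N-1),\omega(2N))$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cartoon}]
Cand\`es and Donoho \cite{CD04} constructed a Parseval frame $\Fc$ of curvelets for $L^2(\R^2)$ such that
\[
\sup_{f\in\Cc}c_n^*(f,\Fc)\le Cn^{-3/2}\log^{3/2}(n+1)\qquad\text{for all }n\in\N.
\]
The corresponding basis $\Ec$ is orthonormal. By Theorem \ref{rates}, it satisfies the same estimate with another constant. Therefore, for $f\in\Cc$ and $N\ge2$,
\[
\norm{f-f_N}^2=\sum_{n>N}c_n^*(f,\Ec)^2\le C'N^{-2}(\log N)^3.\qedhere
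\]
\end{proof}

\subsection{Gabor and wavelet systems}\label{sub_gabor}

For $g,\psi\in L^2(\R)$, put
\[
g_b(x)=e^{2\pi ibx}g(x),\qquad\psi_{s,a}(x)=s^{1/2}\psi(s(x-a)),\qquad a,b\in\R,\ s\ge1.
\]
If $g$ and $\psi$ are Schwartz functions, then the family $\set{g_b}$ is $\ell^1$-bounded with respect to a Wilson basis \cite{FGW92}, and the family $\set{\psi_{s,a}}$ is $\ell^1$-bounded with respect to the Meyer wavelet basis \cite{Me92}. No choice of generators makes the union $\ell^1$-bounded.

\begin{theorem}\label{gabor_wavelet}
Let $g,\psi\in L^2(\R)$ be nonzero. Then the set
\[
M=\set{g_b\,|\,b\in\R}\cup\set{\psi_{s,a}\,|\,s\ge1,\ a\in\R}
\]
is not $\ell^1$-frame-bounded.
\end{theorem}

\begin{proof}
We may assume that $\norm{g}=\norm{\psi}=1$. Suppose that $\Fc=\set{f_n}\inN$ is a frame with bounds $A$ and $B$, and that $\norm{f}_{1,\Fc}\le R$ for all $f\in M$. For $h,\phi\in L^2(\R)$ and $s\ge1$, define
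\begin{align*}
X_s(h,\phi)f(a)&=s\int_\R f(x)\,\overline{h(x)\,\phi(s(x-a))}\,dx,\\
Y_s(h,\phi)f(a)&=s\int_\R f(x)\,\overline{h(a)\,\phi(s(x-a))}\,dx.
\end{align*}
Both operators have Hilbert--Schmidt norm $\sqrt s\,\norm{h}\,\norm{\phi}$. By dominated convergence,
\begin{equation}\label{commutator}
\norm{X_s(h,\phi)-Y_s(h,\phi)}_\HS^2=s\int_\R|\phi(u)|^2\,\norm{h(\cdot+u/s)-h}^2\,du=o(s)
\end{equation}
as $s\to\infty$.

Let $\eta=A/(6B)$. Choose unit vectors $h$ and $\phi$ with $h,\widehat\phi\in C_c^\infty(\R)$, $\norm{h-g}\le\eta$ and $\norm{\phi-\psi}\le\eta$. Put
\[
X=X_s(g,\phi),\qquad Y=Y_s(h,\psi),\qquad Z=Y_s(h,\phi).
\]
Then $\norm{Y-Z}_\HS\le\eta\sqrt s$. By \eqref{commutator}, we also have $\norm{X-Z}_\HS\le2\eta\sqrt s$ for large $s$. For such $s$, \eqref{HS} and the Cauchy--Schwarz inequality give
\begin{equation}\label{close}
\sum_{n\in\N}\bigl|\ip{Xf_n}{Yf_n}-\norm{Zf_n}^2\bigr|\le3B\eta s=\frac{As}{2}.
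\end{equation}

By Fourier inversion, $s\phi(s(x-a))=\int_\R\widehat\phi(b/s)e^{2\pi ib(x-a)}\,db$. Hence
\begin{equation}\label{Xbound}
\sum_{n\in\N}\norm{Xf_n}_{L^\infty}\le\sum_{n\in\N}\int_\R|\widehat\phi(b/s)|\,|\ip{f_n}{g_b}|\,db\le Rs\norm{\widehat\phi}_{L^1}.
\end{equation}
Since $Yf(a)=\sqrt s\;\overline{h(a)}\,\ip{f}{\psi_{s,a}}$, we also have
\begin{equation}\label{Ybound}
\sum_{n\in\N}\norm{Yf_n}_{L^1}\le R\sqrt s\,\norm{h}_{L^1}.
\end{equation}
Let $J=\set{n\in\N\,|\,\norm{Xf_n}_{L^\infty}\le s^{1/4}}$. By \eqref{Ybound},
\[
\sum_{n\in J}|\ip{Xf_n}{Yf_n}|=O(s^{3/4}).
\]
By \eqref{Xbound}, only $O(s^{3/4})$ indices lie outside $J$. The operator norm of $Z$ is at most $\norm{h}_{L^\infty}\norm{\widehat\phi}_{L^\infty}$ for every $s$, so $\sum_{n\notin J}\norm{Zf_n}^2=O(s^{3/4})$. Combining these estimates with \eqref{HS} and \eqref{close}, we obtain
\[
As\le\sum_{n\in\N}\norm{Zf_n}^2\le\frac{As}{2}+O(s^{3/4}).
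\]
This is impossible for large $s$.
\end{proof}

\subsection{Spaces of vectors with summable coefficients}

Heil and Yu \cite[Section 3]{HY23} asked whether the space $H_\Ec$ of a Riesz basis is always properly contained in that of another Riesz basis. They also found two Riesz bases of a complex Hilbert space with $H_\Ec\cap H_\Rc=\set{0}$, and asked whether this can happen for orthonormal bases, or over the real field. Parts (a) and (b) below answer these questions. Part (c) records that, in contrast with Theorem \ref{union}, adding a finite-dimensional set does no harm.

\begin{theorem}
The following statements hold for real and for complex scalars.
\begin{enumerate}[(a)]\setlength\itemsep{0.3em}
\item For every Riesz basis $\Ec$ there exists a Riesz basis $\Rc$ with the same frame operator such that $H_\Ec\subsetneq H_\Rc$.
\item There exist orthonormal bases $\Ec$ and $\Rc$ such that $H_\Ec\cap H_\Rc=\set{0}$.
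\item If $M$ is $\ell^1$-bounded and $M'$ is a bounded subset of a finite-dimensional subspace, then $M\cup M'$ and $M+M'$ are $\ell^1$-bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose a unit vector $y\in\ell^2\setminus\ell^1$, and let $Q$ be given by Lemma \ref{haar}. Let $\Rc$ be the Riesz basis with analysis operator $QT_\Ec$. Since $Q$ is unitary and bounded on $\ell^1$, the frame operators agree and $H_\Ec\subseteq H_\Rc$. The vector $T_\Ec^{-1}y$ lies in $H_\Rc\setminus H_\Ec$.

(b) We may take $H=L^2[0,1]$. Let $\Ec$ be the orthonormal basis of sines and cosines. Choose a measurable set $S\subset[0,1]$ such that both $S$ and its complement meet every interval in a set of positive measure. Put $\sigma=2\cdot\one_S-1$ and $\Rc=\set{\sigma e\,|\,e\in\Ec}$. If $f\in H_\Ec\cap H_\Rc$, then $f$ and $\sigma f$ agree almost everywhere with continuous functions $F$ and $G$. The function $F-G$ vanishes almost everywhere on $S$, and $F+G$ vanishes almost everywhere off $S$. By continuity both vanish identically, so $f=0$.

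(c) Suppose that $M$ satisfies \eqref{l1bdd} for a Riesz basis $\Ec$, and let $d$ be the dimension of the span of $M'$. By Lemma \ref{haar}, some unitary operator $Q$ with $\norm{Q}_1\le\gamma_1^d$ maps $T_\Ec(M')$ into $\operatorname{span}\set{\delta_1,\dots,\delta_d}$. Both $M$ and $M'$ then satisfy \eqref{l1bdd} for the Riesz basis with analysis operator $QT_\Ec$. So do their union and their sum.
\end{proof}

\end{document}
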